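\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cb}{\lceil\beta\rceil}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
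\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Nonlinear stochastic time-fractional diffusion and wave equations on $\R$:
exact high moment asymptotics and tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{5in}
\footnotesize \textbf{Abstract:}
We consider the stochastic time-fractional diffusion equation of order $\beta\in\,]0,2]$ on $\R$,
with space-time white noise, an asymptotically linear noise coefficient of slope $\lambda$, and
measure-valued initial data. We prove that
$\log \E|u(t,x)|^p\sim \Lambda_\beta\,\lambda^{2/\theta}\,p^{1+1/\theta}\,t$ as $p\to\infty$,
uniformly for $t$ bounded away from zero, where $\theta=2\cb-1-\beta/2$. This gives the exact
growth in $p$ of the moment Lyapunov exponents and the logarithmic asymptotics of the tail of the
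solution. For $\beta\neq1$ only the order of growth was known, even for the linear equation. We
compute $\Lambda_\beta$ in closed form for all slow diffusion equations and for the wave
equation, where it equals $1/(3\sqrt2)$. For $1<\beta<2$ it is given by a variational formula,
which we evaluate up to a factor $3/2$.
\end{minipage}
\end{center}

\section{Introduction}

A medium with memory, such as a viscoelastic material, can be modeled by giving the time
derivative in the heat or wave equation a fractional order; see \cite{Mainardi}. L.~Chen
\cite{Chen} studied such a model under a multiplicative random forcing:
\begin{equation}\label{E:SPDE}
\left({}_tD_*^\beta-\frac{\partial^2}{\partial x^2}\right)u(t,x)
=I_t^{\cb-\beta}\left[\rho(u(t,x))\dot W(t,x)\right],\qquad t>0,\ x\in\R.
\end{equation}
Here $\beta\in\,]0,2]$, ${}_tD_*^\beta$ is the Caputo derivative, $I_t^{\cb-\beta}$ is the
Riemann--Liouville integral, $\dot W$ is space-time white noise and $\rho$ is a Lipschitz
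function. One speaks of {\it slow diffusion} if $\beta<1$ and of {\it fast diffusion} if
$1<\beta<2$. The values $\beta=1$ and $\beta=2$ give the {\it stochastic heat equation} (SHE) and
the {\it stochastic wave equation} (SWE).

The main theorem of \cite{Chen} constructs the solution for measure-valued initial data and
bounds all its moments from above, and its second moment from below. The size of the moments is
summarized by the {\it Lyapunov exponents}
\[
\overline m_p(x):=\limsup_{t\to\infty}\frac{\log\E|u(t,x)|^p}{t},\qquad
\underline m_p(x):=\liminf_{t\to\infty}\frac{\log\E|u(t,x)|^p}{t}.
\]
For constant initial data, that theorem yields
\begin{equation}\label{E:theta}
\overline m_p\le C\,p^{1+1/\theta},\qquad\text{where}\quad \theta:=2\cb-1-\beta/2.
\end{equation}
The corresponding bound for the SWE is in \cite{ChenDalang}, and extensions to $\R^d$ are in
\cite{CHN}. Chen, Guo and Song \cite[Theorem 1.1]{CGS}, using a method of Hu and Wang
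\cite{HuWang}, proved that the power of $p$ is correct. For $\rho(u)=\lambda u$ and positive
constant initial data, they computed the second moment and showed that
$c\,p^{1+1/\theta}\le\underline m_p\le\overline m_p\le C\,p^{1+1/\theta}$ for even $p$. Their two
constants do not match.

The exact constant is known for the SHE, where the Feynman--Kac formula and integrability are
available; see X.~Chen \cite{XChen} and Das and Tsai \cite{DasTsai}. For wave and time-fractional
equations, exact constants have been found for linear equations whose noise is {\it not} white in
time. Time-independent noise is treated in \cite{BCC,ChenEisenberg,GSW,WXZ}, and the wave equation
with noise colored in time is treated by Balan, Chen and Wang \cite{BCW}. For space-time white
noise and $\beta\ne1$, we know of no result giving the constant or its existence, even for the
linear SWE; compare the recent account in \cite[Section 1.3.2]{ChenStrat}.

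We will prove that if $|\rho(z)|/|z|$ is bounded below by a positive number and tends to
$\lambda$ as $|z|\to\infty$, then, for every $\beta\in\,]0,2]$ and $t_0>0$,
\begin{equation}\label{E:Intro}
\lim_{p\to\infty}\frac{\log\E|u(t,x)|^p}{t\,p^{1+1/\theta}}=\Lambda_\beta\,\lambda^{2/\theta},
\qquad\text{uniformly in }t\ge t_0.
\end{equation}
The initial data may be measures such as $\delta_0$. The constant $\Lambda_\beta$ depends on
$\beta$ only. For $\beta\in\,]0,1]$ and for $\beta=2$, it is equal to
\begin{equation}\label{E:Star}
\Lambda_\beta^*:=\max_{\kappa>0}\left(\kappa-\frac83\kappa^{1+\theta}\right)
=\frac{\theta}{1+\theta}\left(\frac{3}{8(1+\theta)}\right)^{1/\theta}.
\end{equation}
For instance, both Lyapunov exponents of the SWE are asymptotic to $\lambda p^{3/2}/(3\sqrt2)$,
whereas the upper bound in \cite{CGS} is $\lambda p^{3/2}$. We also obtain a lower bound on
$\underline m_p$ for every real $p>1$, and the tail of $u(t,x)$.

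The proof replaces the noise by a square integrable potential $h$, at the price
$\frac12\Norm h^2$. Deterministic equations with a potential play a similar role in
\cite{BCW,WXZ}, and the lower bounds in \cite{BCC,BCW,WXZ} come from testing the solution against
an exponential of the noise. We use the same test, but with an adapted sign, so that $\rho$ need
not be linear. Our upper bound starts from the entropy identity behind the variational formula of
Bou\'e and Dupuis \cite{BoueDupuis}. The work there is to make the estimate uniform in time. We
use neither a chaos expansion nor a comparison principle for \eqref{E:SPDE}.

Because the noise is white in time, the potential may oscillate arbitrarily fast. It cannot be
frozen on short time intervals as in \cite{BCW2}. For $\beta\le1$ we deal with this through a
Markovian lift of the Green function, a standard device for completely monotone kernels (see,
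e.g., \cite{CarmonaCoutin}), and the sharp inequality of Sz.-Nagy \cite{Nagy}. For $\beta=2$ we
construct a supersolution from an auxiliary semilinear wave equation. This construction was
suggested by the Riccati argument of Benguria and Loss \cite{BenguriaLoss} for time-independent
Schr\"odinger operators. In both cases the optimal rate is produced by Keller's $\sech^2$
potential \cite{Keller}.

One case is only partly resolved. For $1<\beta<2$ we prove \eqref{E:Intro} with
$\Lambda^*_\beta\le\Lambda_\beta\le\frac32\Lambda^*_\beta$. We expect that
$\Lambda_\beta=\Lambda_\beta^*$ here too, but we have not proved it.

\bigskip
Section \ref{S:Note} fixes the setting and Section \ref{S:Main} contains the statements. Section
\ref{S:Green} collects the facts about the Green functions that we need. The constant
$\Lambda_\beta$ is studied in Section \ref{S:Lambda}, and the moment asymptotics are proved in
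Section \ref{S:Proof}.

\section{Some preliminaries and notation}\label{S:Note}

Put $\alpha:=\beta/2$, so that $\theta=2\cb-1-\alpha\in[1/2,5/2[$. We write $\Norm\cdot_p$ for
the norm of $L^p(\Omega)$ and $|\cdot|_q$ for that of $L^q(\R)$. For a function $h(t,x)$, the
norm in $L^2([s,t]\times\R)$ is $\Norm h_{[s,t]}$, and $\Norm h$ is the $L^2$ norm over its whole
domain. Convolution in space is denoted by $*$, and convolution on $\R_+\times\R$ by $\star$.
Constants $c,C$ may change from line to line.

For $\beta<2$ the Green functions are (see \cite[Lemma 4.1]{Chen})
\[
G(t,x)=\frac{t^{\cb-1-\alpha}}2M_{\alpha,\cb}\left(\frac{|x|}{t^\alpha}\right),\qquad
G^*(t,x)=\frac{t^{-\alpha}}2M_{\alpha,1}\left(\frac{|x|}{t^\alpha}\right),
\]
where $M_{\alpha,b}(z)=\sum_{n\ge0}(-z)^n/(n!\,\Gamma(b-(n+1)\alpha))$. For $\beta=2$ they are
$G(t,x)=\frac121_{\{|x|<t\}}$ and $G^*(t,\cdot)=\frac12(\delta_t+\delta_{-t})$. We set $G(t,x)=0$
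for $t\le0$. With initial position $\mu$ and, if $\beta>1$, initial velocity $\nu$, equation
\eqref{E:SPDE} means
\begin{equation}\label{E:Mild}
u(t,x)=J_0(t,x)+\int_0^t\!\!\int_\R G(t-s,x-y)\rho(u(s,y))W(\ud s,\ud y),
\end{equation}
with a Walsh integral. Here $J_0(t,\cdot)=G(t,\cdot)*\mu$ if $\beta\le1$, and
$J_0(t,\cdot)=G^*(t,\cdot)*\mu+G(t,\cdot)*\nu$ if $\beta>1$. The augmented filtration of $W$ is
$(\calF_t)$. The following assumption is in force throughout.

\begin{assumption}\label{A:Data}
The function $\rho$ is globally Lipschitz. The measures $\mu,\nu$ are nonnegative and not both
zero (with $\nu=0$ if $\beta\le1$), and $\sup_y(\mu+\nu)([y,y+1])<\infty$. If $\beta=2$, then
$\mu$ has a bounded continuous density $u_0$, and the point $x$ at which the solution is observed
satisfies $u_0(x)>0$ or $x\in\supp\nu$. If $\beta<2$, the point $x$ is arbitrary.
\end{assumption}

Let
\[
\underline\lambda:=\liminf_{|z|\to\infty}\frac{|\rho(z)|}{|z|},\qquad
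\overline\lambda:=\limsup_{|z|\to\infty}\frac{|\rho(z)|}{|z|}.
\]
As in \cite{Chen}, lower bounds require that, for some $l>0$,
\begin{equation}\label{E:Low}
|\rho(z)|\ge l\,|z|\qquad\text{for all }z\in\R.
\end{equation}

Let $\calL_n:=G^2\star\cdots\star G^2$ ($n+1$ factors) and
$\calK(t,x;\lambda):=\sum_{n\ge0}\lambda^{2n+2}\calL_n(t,x)$. We use the following consequence of
\cite[Theorem 3.1]{Chen} for $\beta<2$ and of \cite[Theorem 2.3]{ChenDalang} for $\beta=2$.
Equation \eqref{E:Mild} has a unique random field solution, and for all $p\ge2$,
\begin{equation}\label{E:Known}
\Norm{u(t,x)}_p^2\le C\left(\calJ+\calJ\star\calK(\cdot,\cdot\,;C\sqrt p)\right)(t,x),
\qquad \calJ:=1+J_0^2.
\end{equation}

Next we introduce the deterministic problem. A {\it potential} is a Borel function $h\ge0$ on
$\R_+\times\R$ such that $\Norm h_{[0,T]}<\infty$ for all $T$. For space-time points $z,z'$, let
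\begin{equation}\label{E:Y}
Y_h(z,z'):=\sum_{n\ge0}\int G(z_1-z)h(z_1)G(z_2-z_1)\cdots h(z_n)G(z'-z_n)\,\ud z_1\cdots\ud z_n,
\end{equation}
where the term $n=0$ is $G(z'-z)$. The function
\[
v_h(z'):=1+\int h(z)Y_h(z,z')\,\ud z
\]
solves $v_h=1+G\star(hv_h)$. Define
\begin{equation}\label{E:Phi}
\Phi(T):=\sup_h\left\{\log v_h(T,0)-\tfrac12\Norm h_{[0,T]}^2\right\},\qquad
\Lambda_\beta:=\limsup_{T\to\infty}\frac{\Phi(T)}T.
\end{equation}

\section{Main results}\label{S:Main}

The first theorem reduces the high moments to the constant $\Lambda_\beta$.

\begin{theorem}[Exact moment asymptotics]\label{T:Main}
Let $\beta\in\,]0,2]$ and $t_0>0$. Under Assumption \ref{A:Data}, the following hold.\\
(1) We have
\[
\limsup_{p\to\infty}\ \sup_{t\ge t_0}\frac{\log\E|u(t,x)|^p}{t\,p^{1+1/\theta}}
\le\Lambda_\beta\,\overline\lambda^{\,2/\theta}.
\]
(2) If $\rho$ satisfies \eqref{E:Low}, then
\[
\liminf_{p\to\infty}\ \inf_{t\ge t_0}\frac{\log\E|u(t,x)|^p}{t\,p^{1+1/\theta}}
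\ge\Lambda_\beta\,\underline\lambda^{2/\theta},
\]
and
\begin{equation}\label{E:AllP}
\underline m_p(x)\ge\Lambda_\beta\,\underline\lambda^{2/\theta}\,p\,(p-1)^{1/\theta}
\qquad\text{for every real }p>1.
\end{equation}
(3) If $\rho$ satisfies \eqref{E:Low} and $\underline\lambda=\overline\lambda=\lambda$, then
\eqref{E:Intro} holds, and
\[
\lim_{p\to\infty}\frac{\underline m_p(x)}{p^{1+1/\theta}}
=\lim_{p\to\infty}\frac{\overline m_p(x)}{p^{1+1/\theta}}=\Lambda_\beta\,\lambda^{2/\theta}.
\]
\end{theorem}

The second theorem evaluates the constant. Recall $\Lambda^*_\beta$ from \eqref{E:Star}.

\begin{theorem}[The constant]\label{T:Lambda}
For every $\beta\in\,]0,2]$, the upper limit in \eqref{E:Phi} is a limit.\\
(1) If $\beta\in\,]0,1]$ or $\beta=2$, then $\Lambda_\beta=\Lambda_\beta^*$. That is,
\[
\Lambda_\beta=\frac{2-\beta}{4-\beta}\left(\frac3{4(4-\beta)}\right)^{\frac2{2-\beta}}
\quad\text{for }0<\beta\le1,\qquad\text{and}\qquad\Lambda_2=\frac1{3\sqrt2}.
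\]
(2) If $\beta\in\,]1,2[$, then $\Lambda_\beta^*\le\Lambda_\beta\le\frac32\Lambda_\beta^*$.
\end{theorem}

\begin{remark}
For $\beta=1$ we get $\Lambda_1=1/48$. This agrees with the known exponents
$\lambda^4p(p^2-1)/48$ of the equation $\partial_tu=\partial_x^2u+\lambda u\dot W$; see
\cite{XChen,DasTsai}.
\end{remark}

\begin{theorem}[Tails]\label{T:Tail}
Under the hypotheses of Theorem \ref{T:Main} (3), for every $t>0$,
\[
\lim_{z\to\infty}\frac{\log P(|u(t,x)|>z)}{(\log z)^{1+\theta}}
=-\frac{8}{3\lambda^2t^\theta}\left(\frac{\Lambda^*_\beta}{\Lambda_\beta}\right)^\theta.
\]
For $\beta\in\,]0,1]$ and for $\beta=2$, the limit is $-8/(3\lambda^2t^\theta)$.
\end{theorem}

\begin{proof}
Let $X=\log(|u(t,x)|\vee1)$ and $a=\Lambda_\beta\lambda^{2/\theta}t$. For every real $y$,
\[
\lim_{r\to\infty}r^{-1-\theta}\log\E\exp(yr^\theta X)=a\,y_+^{1+1/\theta}.
\]
For $y>0$ this is \eqref{E:Intro}. For $y\le0$ it holds because $0\le X<\infty$. The limit is
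finite and differentiable in $y$, so the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} applies
to $X/r$. It gives
\[
\lim_{r\to\infty}\frac{\log P(X>r)}{r^{1+\theta}}=-\sup_{y>0}\left(y-ay^{1+1/\theta}\right)
=-\frac{\theta^\theta}{(1+\theta)^{1+\theta}a^\theta}.
\]
By \eqref{E:Star}, $\theta^\theta(1+\theta)^{-1-\theta}=\frac83(\Lambda_\beta^*)^\theta$.
\end{proof}

\section{Some properties of the Green functions}\label{S:Green}

Let $e_t(x):=t^{-\alpha}\exp(-|x|/t^\alpha)$.

\begin{lemma}\label{L:Green}
(i) For $\tau,t>0$, we have $G(\tau t,\tau^\alpha x)=\tau^{\cb-1-\alpha}G(t,x)$,
$\int G(t,x)\,\ud x=t^{\cb-1}$ and $0\le G(t,x)\le Ct^{\cb-1}e_t(x)$. If $\beta<2$, then
$0\le G^*(t,x)\le Ce_t(x)$.\\
(ii) Let $\widehat G$ be the Fourier transform of $G$ in space. For $\kappa>0$,
\[
\int_0^\infty e^{-\kappa t}\widehat G(t,\xi)\,\ud t=\frac{\kappa^{\beta-\cb}}{\kappa^\beta+\xi^2},
\qquad
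\int_0^\infty e^{-\kappa t}G(t,x)\,\ud t=\frac{\kappa^{\alpha-\cb}}2e^{-\kappa^\alpha|x|}.
\]
(iii) If $\beta<2$, then $G$ and $G^*$ are continuous and strictly positive on $\{t>0\}$.\\
(iv) If $1<\beta<2$, then $G$ is nondecreasing in $t$, and for some $c_0>0$,
\[
G(t+r,x+y)\ge c_0\,G(t,x)\qquad\text{whenever }r\ge1,\ |y|\le1.
\]
(v) We have $\int G^2(t,x)\,\ud x=c_\beta t^{\theta-1}$ for some $c_\beta>0$, and, for
$\lambda>0$,
\[
\int\calK(t,x;\lambda)\,\ud x\le C\lambda^2t^{\theta-1}\exp\left(C\lambda^{2/\theta}t\right).
\]
\end{lemma}

\begin{proof}
For $\beta=2$, parts (i) and (ii) are direct computations. For $\beta<2$, part (i) follows from
\cite[Lemma 4.1 (i)--(iv)]{Chen}, where $G(1,\cdot)$ and $G^*(1,\cdot)$ are shown to decay faster
than any exponential. The first formula in (ii) is in the proof of that lemma, and the second
follows by Fourier inversion.

Let $S$ be the stable subordinator with $\E e^{-\kappa S_r}=e^{-r\kappa^\alpha}$. The function
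$M_{\alpha,1}$ is the density of $S_1^{-\alpha}$ and is strictly positive on $[0,\infty[$; see
\cite[Appendix F]{Mainardi}. This gives (iii) for $G^*$, and for $G$ when $\beta\le1$. If
$1<\beta<2$, then
\[
G(t,x)=\frac1{2\Gamma(2-\alpha)}\,\E\left[(t-S_{|x|})_+^{1-\alpha}\right],
\]
since both sides are continuous in $t$ and have the same Laplace transform. Positivity and
monotonicity follow. Moreover $S_{|x+y|}\le S_{|x|+1}$, and $S_{|x|+1}-S_{|x|}$ is independent of
$S_{|x|}$. So (iv) holds with $c_0=P(S_1\le1)$.

The first claim in (v) follows from (i). By the Beta integral,
\[
\int\calL_n(t,x)\,\ud x=\frac{(c_\beta\Gamma(\theta))^{n+1}}{\Gamma((n+1)\theta)}\,t^{(n+1)\theta-1}.
\]
Sum over $n$, using $\sum_{n\ge0}z^n/\Gamma((n+1)\theta)\le C\exp(Cz^{1/\theta})$ for $z\ge0$.
\end{proof}

\begin{lemma}\label{L:Y}
Let $h$ be a potential and let $0\le s<t$.\\
(i) For $\lambda>0$,
\[
Y_h((s,y),(t,x))\le\lambda^{-1}\exp\left(\frac{\Norm h^2_{[s,t]}}{2\lambda^2}\right)
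\calK(t-s,x-y;\lambda)^{1/2}.
\]
(ii) We have $0\le\Phi(T)\le C(1+T)$. The supremum in \eqref{E:Phi} may be restricted to
continuous, compactly supported $h$ on $[0,T]\times\R$ with $\Norm h^2\le C(1+T)$.\\
(iii) For every $\gamma>\Lambda_\beta$ there is a constant $C$, independent of $h,s,t,x$, such
that
\[
\int_{[s,t]\times\R}h(z)Y_h(z,(t,x))\,\ud z\le C\exp\left(\gamma(t-s)+\tfrac12\Norm h^2_{[s,t]}\right).
\]
\end{lemma}

\begin{proof}
In \eqref{E:Y} the times of $z_1,\dots,z_n$ are ordered and lie in $[s,t]$. By the Cauchy--Schwarz
inequality, the $n$-th term is at most
\begin{equation}\label{E:Term}
(n!)^{-1/2}\Norm h_{[s,t]}^n\,\calL_n(t-s,x-y)^{1/2}.
\end{equation}
A second application, to the sum over $n$, gives (i). Taking $\lambda=2$ and using Lemma
\ref{L:Green} (v), we get, for $h$ on $[0,T]\times\R$,
\[
v_h(T,0)\le1+C\Norm h\,e^{\Norm h^2/8+CT}\le Ce^{\Norm h^2/4+CT}.
\]
The choice $h=0$ shows that $\Phi\ge0$. Hence $\Phi(T)\le C(1+T)$, and only $h$ with
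$\Norm h^2\le C(1+T)$ matter. By \eqref{E:Term}, $v_h(T,0)$ is a series of bounded multilinear
forms in $h$, which converges uniformly on bounded subsets of $L^2$. It is therefore continuous
in $h$, and (ii) follows by density. By translation invariance, the integral in (iii) is at most
$\exp(\Phi(t-s)+\frac12\Norm h^2_{[s,t]})$. Finally, $\Phi(T)\le\gamma T+C$ for all $T\ge 0$.
\end{proof}

The last lemma writes $G$ as a mixture of kernels without memory. Put $b=\beta/\cb\in\,]0,1]$,
and let $E_b$ be the Mittag-Leffler function. The function $t\mapsto E_b(-t^b)$ is completely
monotone, with Laplace transform $s^{b-1}/(s^b+1)$; see \cite[Appendix E]{Mainardi}. Thus
$E_b(-t^b)=\int e^{-rt}\fm(\ud r)$ for a probability measure $\fm$ on $]0,\infty[$. Let
\[
a(\xi,r):=r|\xi|^{2/b},\qquad
\calH:=L^2\left(\frac{\ud\xi}{2\pi}\otimes\fm(\ud r)\right),\qquad
\calE(X):=\Norm{\sqrt a\,X}_\calH^2.
\]

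\begin{lemma}\label{L:Lift}
Let $F$ be bounded and compactly supported, and let $y=G\star F$. Let $X(t,\xi,r)$ solve
$\partial_t^{\cb}X+aX=\widehat F(t,\xi)$ with zero initial data. Then
$\widehat y(t,\xi)=\int X(t,\xi,r)\,\fm(\ud r)$. At each time, $|y|_2\le\Norm X_\calH$ and
\begin{equation}\label{E:Lift}
\kappa^{\cb-\beta}\left(|\partial_xy|_2^2+\kappa^\beta|y|_2^2\right)
\le\calE(X)+\kappa^{\cb}\Norm X_\calH^2\qquad\text{for all }\kappa>0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\int e^{-at}\ud\fm=E_b(-\xi^2t^b)$. Its Laplace transform at $s=\kappa^{\cb}$ is
\begin{equation}\label{E:Stieltjes}
\int\frac{\ud\fm}{\kappa^{\cb}+a}=\frac{\kappa^{\beta-\cb}}{\kappa^\beta+\xi^2}.
\end{equation}
By Lemma \ref{L:Green} (ii) and uniqueness of Laplace transforms, $\widehat G(t,\xi)$ equals
$\int e^{-at}\ud\fm$ if $\beta\le1$, and $\int a^{-1/2}\sin(\sqrt a\,t)\,\ud\fm$ if $\beta>1$.
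Duhamel's formula now gives the expression for $\widehat y$. By the Cauchy--Schwarz inequality,
\[
|\widehat y|^2\le\int|X|^2\ud\fm\qquad\text{and}\qquad
|\widehat y|^2\le\int\frac{\ud\fm}{\kappa^{\cb}+a}\int(\kappa^{\cb}+a)|X|^2\ud\fm.
\]
Use \eqref{E:Stieltjes} and integrate in $\xi$.
\end{proof}

\section{Calculation of $\Lambda_\beta$ and proof of Theorem \ref{T:Lambda}}\label{S:Lambda}

We begin with upper bounds. By Lemma \ref{L:Y} (ii), in order to prove $\Lambda_\beta\le\gamma$
it suffices to show that
\begin{equation}\label{E:Goal}
v_h(T,0)\le C\,(1+T+\Norm h)^C\exp\left(\gamma T+\tfrac12\Norm h^2\right)
\end{equation}
for continuous, compactly supported $h\ge0$ on $[0,T]\times\R$.

\begin{proposition}[Wave equation]\label{P:Wave}
Let $\beta=2$. For every continuous potential $h$,
\begin{equation}\label{E:Wave}
Y_h((s,y),(t,x))\le\frac12\exp\left(\frac{t-s}{3\sqrt2}+\frac12\Norm h^2_{[s,t]}\right).
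\end{equation}
Consequently $\Lambda_2\le\Lambda_2^*$.
\end{proposition}

\begin{proof}
We may assume that $(s,y)=(0,0)$ and $|x|<t$. Use the characteristic coordinates $(a,b)$, in
which time is $a+b$ and position is $a-b$. The Jacobian is $2$, and $(t,x)$ corresponds to a
point $(a_0,b_0)$ with $a_0,b_0>0$ and $a_0+b_0=t$. For $a,b>0$, the function $V=2Y_h(0,\cdot)$
is the Neumann series of the equation
\begin{equation}\label{E:Goursat}
V(a,b)=1+\int_0^a\!\!\int_0^bhV.
\end{equation}

{\it Step 1: a supersolution.} Let $\kappa=1/\sqrt8$, and put
\[
f(k):=2\kappa^2-(2\kappa-k)_+^2,\qquad F(k_1,k_2):=f(k_1)+f(k_2).
\]
The positive part $F_+$ vanishes if $k_1\le0$ or $k_2\le0$. It is bounded and Lipschitz on
$\R^2$. For $k_1,k_2\in[0,2\kappa]$ we have $k_1k_2-\frac12F=\frac12(k_1+k_2-2\kappa)^2$. Since
$f$ is constant on $[2\kappa,\infty[$, it follows that
\begin{equation}\label{E:Fk}
\tfrac12F_+(k_1,k_2)\le k_1k_2\qquad\text{for all }k_1,k_2\ge0.
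\end{equation}
On $[0,a_0]\times[0,b_0]$, consider the system
\[
k_1(a,b)=\int_0^bA(a,b')\,\ud b',\quad k_2(a,b)=\int_0^aA(a',b)\,\ud a',\quad
A:=h-\tfrac12F_+(k_1,k_2).
\]
It has a continuous solution, by the contraction principle in the supremum norm with weight
$e^{-C(a+b)}$. Wherever $k_1\le0$ we have $\partial_bk_1=h\ge0$. Hence $k_1\ge0$, and likewise
$k_2\ge0$. Let $\psi(a,b)=\int_0^a\int_0^bA$. Then $\partial_a\psi=k_1$, $\partial_b\psi=k_2$
and, by \eqref{E:Fk},
\[
\partial_b\partial_ae^\psi=(A+k_1k_2)e^\psi\ge he^\psi.
\]
As $\psi=0$ on the axes, $e^\psi\ge1+\int_0^a\int_0^bhe^\psi$. Iterating this inequality and
comparing with \eqref{E:Goursat} gives $V\le e^\psi$.

{\it Step 2: a bound on $\psi$.} We have $FA\le h^2/2$ everywhere. Indeed, $FA=Fh-F^2/2$ where
$F\ge0$, and $FA=Fh\le0$ where $F<0$. Also, $\int_0^kf\ge2\kappa^2k-\frac83\kappa^3$ for $k\ge0$.
Since $A=\partial_bk_1$ and $k_1=\partial_a\psi$,
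\[
\int_0^{a_0}\!\!\int_0^{b_0}f(k_1)A\,\ud b\,\ud a
=\int_0^{a_0}\left(\int_0^{k_1(a,b_0)}f\right)\ud a
\ge2\kappa^2\psi(a_0,b_0)-\frac83\kappa^3a_0.
\]
The same holds for $f(k_2)A$, with $b_0$ in the last term. Adding the two bounds,
\[
4\kappa^2\psi(a_0,b_0)-\frac83\kappa^3t\le\frac12\int_0^{a_0}\!\!\int_0^{b_0}h^2\,\ud b\,\ud a
\le\frac14\Norm h^2_{[0,t]}.
\]
With $\kappa^2=1/8$, this reads $\psi(a_0,b_0)\le t/(3\sqrt2)+\frac12\Norm h^2_{[0,t]}$, which
proves \eqref{E:Wave}. The backward cone of $(T,0)$ has area $T^2$, so
$v_h(T,0)\le1+T\Norm h\sup_zY_h(z,(T,0))$. Thus \eqref{E:Goal} holds with
$\gamma=1/(3\sqrt2)=\Lambda_2^*$.
\end{proof}

\begin{proposition}[Slow and fast diffusions]\label{P:Frac}
We have $\Lambda_\beta\le\Lambda^*_\beta$ if $0<\beta\le1$, and
$\Lambda_\beta\le\frac32\Lambda_\beta^*$ if $1<\beta<2$.
\end{proposition}

\begin{proof}
Let $h$ be as in \eqref{E:Goal}. Apply Lemma \ref{L:Lift} with $F=hv_h$, so that $y=v_h-1$ and
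$F=h(1+y)$. The energy identities below are obtained by integrating in time for fixed $(\xi,r)$,
and then in $(\xi,r)$. They hold for almost every $t$.

\paragraph{Slow diffusions.} Let $\beta\le1$ and $N(t)=\Norm{X(t)}_\calH$. Then
\begin{equation}\label{E:Energy}
\tfrac12(N^2)'=-\calE(X)+\int Fy\,\ud x\le-\calE(X)+|h|_2|y|_4^2+|h|_2N.
\end{equation}
The inequality of Sz.-Nagy \cite{Nagy} states that $|y|_4^4\le3^{-1/2}|y|_2^3|\partial_xy|_2$ on
$H^1(\R)$. Since $r^3s\le\frac{3\sqrt3}{16}(r^2+s^2)^2$, it implies that, for every $\kappa>0$,
\[
|y|_4^2\le\frac{\sqrt3}4\,\kappa^{-3\beta/4}\left(|\partial_xy|_2^2+\kappa^\beta|y|_2^2\right).
\]
Choose $\kappa=\kappa(t)$ so that $\frac83\kappa^{1+\theta}=\frac12|h(t)|_2^2$, that is,
$|h(t)|_2=\frac4{\sqrt3}\kappa^{1-\beta/4}$. By \eqref{E:Lift},
$|h|_2|y|_4^2\le\calE(X)+\kappa N^2$; this is trivial if $\kappa=0$. By \eqref{E:Star},
$\kappa\le\Lambda^*_\beta+\frac12|h|_2^2$. Hence \eqref{E:Energy} and Gronwall's lemma give
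\begin{equation}\label{E:N}
\sup_{t\le T}N(t)\le\sqrt T\,\Norm h\exp\left(\Lambda^*_\beta T+\tfrac12\Norm h^2\right).
\end{equation}
To get a pointwise bound, write $v_h=1+G\star h+G\star\big(h\,[G\star(h+hy)]\big)$. Use
\eqref{E:Term} with $n=1$, Lemma \ref{L:Green} (v), and $|hy|_1\le|h|_2N$. This gives
\[
v_h(T,0)\le1+CT^{\theta/2}\Norm h+CT^\theta\Norm h^2
+\Norm h^2\left(\int_0^T|\calL_1(t,\cdot)|_\infty\,\ud t\right)^{1/2}\sup_{t\le T}N(t).
\]
Here
\[
|\calL_1(t,\cdot)|_\infty\le2\int_0^{t/2}|G(s,\cdot)|_2^2\,|G(t-s,\cdot)|_\infty^2\,\ud s
\le Ct^{1-3\alpha},
\]
and $1-3\alpha\ge-1/2$. So \eqref{E:Goal} holds with $\gamma=\Lambda^*_\beta$.

\paragraph{Fast diffusions.} Let $1<\beta<2$, so that $\theta=3-\alpha$. Fix $\kappa>0$ and let
$N^2=\Norm{\partial_tX}_\calH^2+\calE(X)+\kappa^2\Norm X_\calH^2$. Then
\[
\tfrac12(N^2)'\le|h|_2(1+|y|_\infty)\Norm{\partial_tX}_\calH+\tfrac\kappa2N^2.
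\]
By \eqref{E:Lift},
$|y|_\infty^2\le|y|_2|\partial_xy|_2\le\frac12\kappa^{1-\theta}(\calE(X)+\kappa^2\Norm X^2_\calH)$.
Therefore
\[
\tfrac12(N^2)'\le|h|_2N+\left(\frac\kappa2+\frac{\kappa^{(1-\theta)/2}}{2\sqrt2}|h|_2\right)N^2
\le|h|_2N+\left(\frac\kappa2+\frac{\kappa^{1-\theta}}{16}+\frac12|h|_2^2\right)N^2.
\]
Since $v_h(T,0)\le1+CN(T)$, Gronwall's lemma gives \eqref{E:Goal} with
$\gamma=\kappa/2+\kappa^{1-\theta}/16$. For $\kappa^\theta=(\theta-1)/8$ we find
\[
\frac\gamma{\Lambda^*_\beta}=\frac{\theta+1}{2(\theta-1)}\left(\frac{\theta^2-1}3\right)^{1/\theta}.
\]
The right side equals $3/2$ at $\theta=2$. Its logarithmic derivative is
$-\theta^{-2}\log((\theta^2-1)/3)$, which is negative for $\theta>2$.
\end{proof}

We turn to lower bounds. The application to \eqref{E:SPDE} needs potentials that start from a
bounded region and act only where the solution is already large.

\begin{definition}\label{D:Att}
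A number $\gamma>0$ is {\it attainable} if there are a potential $g$, a rectangle
$B=[0,T_0]\times[-R,R]$ and $c\in\,]0,1]$ with the following property. If $K>0$ and a Borel
function $w\ge0$ on $\R_+\times\R$ satisfies
\begin{equation}\label{E:Super}
w\ge K\ \text{ on }B\qquad\text{and}\qquad w\ge G\star\left(g\,w\,1_{\{w\ge cK\}}\right)
\ \text{ on }\R_+\times\R,
\end{equation}
then $w(t,0)\ge cK\exp\big(\gamma t+\frac12\Norm g^2_{[0,t]}\big)$ for all $t\ge0$.
\end{definition}

\begin{proposition}\label{P:Att}
(1) For $\beta\in\,]0,2]$, every $\gamma\in\,]0,\Lambda_\beta^*[$ is attainable.\\
(2) For $\beta\in\,]1,2[$, every $\gamma\in\,]0,\Lambda_\beta[$ is attainable.
\end{proposition}

\begin{proof}
(1) Let $\kappa$ be the maximizer in \eqref{E:Star}. Put $\phi(x)=\sech(\kappa^\alpha x)$ and
$V=2\kappa^{\cb}\phi^2$. Then $\frac12|V|_2^2=\frac83\kappa^{1+\theta}$ and
$-\phi''+\kappa^\beta\phi=2\kappa^\beta\phi^3$. By Lemma \ref{L:Green} (ii),
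\[
\int_0^\infty\!\!\int_\R e^{-\kappa s}G(s,x-y)V(y)\phi(y)\,\ud y\,\ud s=\phi(x).
\]
Since $e^{-\kappa^\alpha|x-y|}\le\phi(x)e^{\kappa^\alpha|y|}$, the region $|y|>R$ contributes at
most $Ce^{-2\kappa^\alpha R}\phi(x)$. The region $s\notin[\delta,T_0]$ contributes at most
$C\int_{\R_+\setminus[\delta,T_0]}e^{-\kappa s}s^{\cb-1}\ud s$.

Fix $\eta>0$ with $\kappa-\frac83(1+\eta)^2\kappa^{1+\theta}\ge\gamma$. Choose first $R$, and
then $0<\delta<T_0$, so that the time-independent potential $g=(1+\eta)V1_{[-R,R]}$ satisfies
\begin{equation}\label{E:Sub}
\int_\delta^{T_0}\!\!\int_\R e^{-\kappa s}G(s,x-y)g(y)\phi(y)\,\ud y\,\ud s\ge\phi(x)
\qquad\text{for }|x|\le R.
\end{equation}
Let $c=e^{-\kappa T_0}\phi(R)$ and assume \eqref{E:Super}. We claim that
$w(t,x)\ge Ke^{\kappa(t-T_0)}\phi(x)$ for $t\ge0$ and $|x|\le R$. This is true for $t\le T_0$,
and the right side is always at least $cK$. If the claim holds for $t\le T_0+n\delta$, then
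\eqref{E:Super} and \eqref{E:Sub} give it for $t\le T_0+(n+1)\delta$. Hence
$w(t,0)\ge cKe^{\kappa t}$ for all $t$. Finally, $\kappa t\ge\gamma t+\frac12\Norm g^2_{[0,t]}$
by the choice of $\eta$.

(2) Let $\gamma<\gamma_1<\gamma_2<\Lambda_\beta$. By Lemma \ref{L:Y} (ii), there are arbitrarily
large $T$ and compactly supported potentials $h$ on $[0,T]\times\R$ such that $\Norm h^2\le CT$
and $v:=v_h(T,0)\ge\exp(\gamma_2T+\frac12\Norm h^2)$. Integrating \eqref{E:Y} in $z$ gives
$\int_{[0,T]\times\R}Y_h(z,(T,0))\,\ud z\le T^2v/2$. So, by the Cauchy--Schwarz inequality,
\[
(v-1)^2\le CT^3\,v\sup_{z\in[0,T]\times\R}Y_h(z,(T,0)).
\]
For large $T$ there is thus a point $z$ with $Y_h(z,(T,0))\ge\exp(\gamma_1T+\frac12\Norm h^2)$.
Translate $z$ to the origin and discard the part of $h$ at negative times. Since $G$ is
nondecreasing in time, we obtain, for some $x_*\in\R$,
\[
Y_h(0,(T,x_*))\ge\exp\left(\gamma_1T+\tfrac12\Norm h^2\right).
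\]

We now repeat $h$, alternating with its mirror image. Let $L=T+3$. Let $x_n=0$ for even $n$ and
$x_n=x_*$ for odd $n$. For $n\ge0$ define
\[
B_n:=[nL,nL+1]\times[x_n-1,x_n+1],\qquad h_n(t,x):=h\big(t-nL-2,(-1)^n(x-x_n)\big).
\]
Put $g=\sum_n(1_{B_n}+h_n)$ and $B=B_0$. Apply Lemma \ref{L:Green} (iv) at both ends of each term
of \eqref{E:Y}. For $z'\in B_{n+1}$, this gives
\begin{equation}\label{E:Block}
\int_{B_n}Y_{h_n}(z,z')\,\ud z\ge2c_0^2\,e^{\gamma_1T+\Norm h^2/2}
\ge M:=e^{\gamma L+1+\Norm h^2/2},
\end{equation}
provided that $T$ was chosen large enough. Note that
$\frac12\Norm g^2_{[nL,(n+1)L]}=1+\frac12\Norm h^2$.

By Lemma \ref{L:Green} (iii) and periodicity, there is $c_1\in\,]0,1]$ such that, for all $n$,
$G\star1_{B_n}\ge c_1$ on $\supp h_n$ and on $I_n:=[nL+1,(n+1)L+1]\times\{0\}$. Let
$c=c_1M^{-2}$ and assume \eqref{E:Super}. Suppose that $w\ge KM^n$ on $B_n$, which is true for
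$n=0$. Then $w\ge c_1KM^n$ on $\supp h_n\cup I_n$. Therefore
\[
w\ge KM^n\,G\star1_{B_n}+G\star(h_nw).
\]
Iterating this inequality and using \eqref{E:Block} gives $w\ge KM^{n+1}$ on $B_{n+1}$. By
induction, $w\ge cKM^{n+2}$ on $I_n$ for every $n$. On $I_n$ we have
$\exp(\gamma t+\frac12\Norm g^2_{[0,t]})\le M^{n+2}$, so the required bound holds for $t\ge1$.
For $t\le1$ it follows from $w(t,0)\ge K\ge cKM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lambda}]
If $\gamma$ is attainable, then $w=v_g$ satisfies \eqref{E:Super} with $K=1$. Hence
\begin{equation}\label{E:PhiLow}
\Phi(T)\ge\gamma T+\log c\qquad\text{for all }T.
\end{equation}
By Proposition \ref{P:Att} (1), $\Lambda_\beta\ge\Lambda_\beta^*$. Together with Propositions
\ref{P:Wave} and \ref{P:Frac}, this proves (1) and (2). Proposition \ref{P:Att} now shows that,
for all $\beta\in\,]0,2]$,
\begin{equation}\label{E:AllAtt}
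\text{every }\gamma\in\,]0,\Lambda_\beta[\text{ is attainable}.
\end{equation}
By \eqref{E:PhiLow}, $\Phi(T)/T$ converges to $\Lambda_\beta$.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

We prove one lemma and two propositions, and then deduce the theorem. Both propositions use the
following scaling. By Lemma \ref{L:Green} (i), for $\tau>0$ the field
$u_\tau(t,y):=u(\tau t,x+\tau^\alpha y)$ satisfies
\begin{equation}\label{E:Scaled}
u_\tau(t,y)=J_0(\tau t,x+\tau^\alpha y)
+\tau^{\theta/2}\int_0^t\!\!\int_\R G(t-s,y-y')\rho(u_\tau(s,y'))W(\ud s,\ud y').
\end{equation}
Here the rescaled white noise is again denoted by $W$, and its filtration by $(\calF_t)$.

The lemma controls the effect of a short initial time interval. For $0<t_1\le t$, let
\[
J_1(t,y):=J_0(t,y)+\int_0^{t_1}\!\!\int_\R G(t-s,y-y')\rho(u(s,y'))W(\ud s,\ud y').
\]

\begin{lemma}\label{L:Init}
There are a constant $C_*$ and a locally bounded function $C(\cdot)$ on $]0,\infty[$ such that,
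for all $p\ge2$ and $0<t_1\le t$,
\[
\sup_y\Norm{J_1(t,y)}_p\le C(t_1)\,p\,(1+t)^3\exp\left(C_*p^{1/\theta}t_1\right).
\]
Moreover, $G^2\star(1+\Norm u_p^2)$ is finite, and $\Norm{u}_p$ is bounded on $[t_1,t]\times\R$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{E:Theta}
J_0(t,y)\le C(t^{-\alpha}+1+t),\qquad\Theta(t,y):=(\calJ\star G^2)(t,y)\le C(t^{-1/2}+t^5).
\end{equation}
If $\beta=2$, then $J_0\le C(1+t)$ and both bounds are clear. Let $\beta<2$. If a measure $\pi$
gives mass at most $1$ to every unit interval, then $e_t*\pi\le C(1+t^{-\alpha})$, and $e_t*\pi$
has integral at most $2$ over every unit interval. With Lemma \ref{L:Green} (i), this gives the
bound on $J_0$. It also shows that, for $s\le2$, the function $\calJ(s,\cdot)$ is at most
$Cs^{-2\alpha}$ and has integral at most $Cs^{-\alpha}$ over unit intervals. Since
$G^2(r,\cdot)\le Cr^{\theta-1}e_r$, we get, for $s<t\wedge2$,
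\[
G^2(t-s,\cdot)*\calJ(s,\cdot)\le C(t-s)^{\theta-1}
\min\left\{s^{-2\alpha},\ s^{-\alpha}\left(1+(t-s)^{-\alpha}\right)\right\}.
\]
If $t\le2$, use the first bound for $s>t/2$ and the second for $s\le t/2$. This gives
$\Theta\le Ct^{\theta-2\alpha}$, and $\theta-2\alpha\ge-1/2$. If $t>2$, use the second bound for
$s\le1$, and $\calJ\le Ct^2$ for $1<s<t$. This proves \eqref{E:Theta}.

Let $\calK_p$ be the kernel in \eqref{E:Known}, restricted to times in $[0,t_1]$. The
Burkholder--Davis--Gundy inequality (whose constant is $O(\sqrt p)$), Minkowski's inequality and
\eqref{E:Known} give
\[
\Norm{J_1-J_0}_p^2\le Cp\,G^2\star\left[(1+\Norm u_p^2)1_{[0,t_1]}\right]
\le Cp\,(\Theta+\Theta\star\calK_p).
\]
By \eqref{E:Theta} and Lemma \ref{L:Green} (v), for $t\ge t_1$,
\[
(\Theta\star\calK_p)(t,y)\le Cp\,e^{Cp^{1/\theta}t_1}
\int_0^{t_1}\left((t_1-r)^{-1/2}+t^5\right)r^{\theta-1}\ud r.
\]
The bound on $J_1$ follows. The last two assertions follow from the case $t_1=t$, in which
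$J_1(t,\cdot)=u(t,\cdot)$.
\end{proof}

For the lower bound, note that for every sufficiently small $t_1>0$,
\begin{equation}\label{E:Seed}
J_0\text{ is bounded below by a positive constant in a neighborhood of }(t_1,x).
\end{equation}
This follows from Lemma \ref{L:Green} (iii) if $\beta<2$, and from the condition on $x$ in
Assumption \ref{A:Data} if $\beta=2$.

\begin{proposition}\label{P:Lower}
Assume \eqref{E:Low}. Let $0<\lambda_0<\underline\lambda$, $0<\gamma<\Lambda_\beta$ and $p_0>1$,
and let $t_1$ satisfy \eqref{E:Seed}. Put $\tau=(\lambda_0^2(p-1))^{-1/\theta}$. There are
constants $c',C'>0$ such that
\[
\Norm{u(t,x)}_p\ge c'\exp\left(\gamma\,\frac{t-t_1}\tau\right)
\qquad\text{for all }p\ge p_0\text{ and }t\ge t_1+C'\tau.
\]
\end{proposition}

\begin{proof}
By \eqref{E:AllAtt}, $\gamma$ is attainable. Take $g$, $B=[0,T_0]\times[-R,R]$ and $c$ from
Definition \ref{D:Att}. We work with \eqref{E:Scaled} and call its first term $J$. Let
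$s_0=t_1/\tau$ and $s_1=s_0+R+2$.

As $\tau$ is bounded for $p\ge p_0$, there are $j,\delta\in\,]0,1]$, independent of $p$, such that
$J\ge j$ on $B_*:=[s_0-\delta,s_0]\times[-\delta,\delta]$. For every $\beta$, the function $G$ is
bounded below by a positive constant on compact subsets of $\{|y|<t\}$. So $G\star1_{B_*}\ge c_2$
on $B+(s_1,0)$, with $c_2>0$ independent of $p$. For a constant $N$ chosen below, let
\[
k(t,y):=N1_{B_*}(t,y)+g(t-s_1,y)1_{\{t\ge s_1\}}.
\]
With the convention $\sgn0=1$, define
\[
Z_t:=\exp\left(\sqrt{p-1}\int_0^t\!\!\int_\R k\,\sgn(\rho(u_\tau))\,\ud W
-\frac{p-1}2\Norm k^2_{[0,t]}\right).
\]
The stochastic integral has deterministic quadratic variation $\Norm k^2_{[0,t]}$, so it is
Gaussian. Hence $Z$ is a martingale and $\Norm{Z_t}_{p/(p-1)}=\exp(\frac12\Norm k^2_{[0,t]})$.
Let $w(t,y):=\E[Z_tu_\tau(t,y)]$. By H\"older's inequality,
\begin{equation}\label{E:Holder}
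\Norm{u_\tau(T,0)}_p\ge w(T,0)\exp\left(-\tfrac12\Norm k^2_{[0,T]}\right).
\end{equation}

Apply Girsanov's theorem to \eqref{E:Scaled}. The stochastic integral against the shifted noise
is centered under $Z_t\,\ud P$, by Lemma \ref{L:Init} and the bound
$\E[Z_t\rho(u_\tau)^2]\le\Norm{Z_t}_2\Norm{\rho(u_\tau)}_4^2$. Since
$\tau^{\theta/2}\sqrt{p-1}=1/\lambda_0$, we obtain
\[
w=J+\lambda_0^{-1}\,G\star(k\,q),\qquad q(t,y):=\E\left[Z_t|\rho(u_\tau(t,y))|\right].
\]
In particular $w\ge J\ge0$. By \eqref{E:Low}, $q\ge lw$. Choose
$\lambda_1\in\,]\lambda_0,\underline\lambda[$ and $C_1>0$ with $|\rho(z)|\ge\lambda_1|z|-C_1$.
Then $q\ge\lambda_1w-C_1$. Therefore $q\ge\lambda_0w$ wherever $w\ge cK$, with
$K:=C_1/(c(\lambda_1-\lambda_0))$.

Take $N=\lambda_0K/(ljc_2)$. Since $q\ge lj$ on $B_*$, we have $w\ge K$ on $B+(s_1,0)$. Thus
$w(s_1+\cdot,\cdot)$ satisfies \eqref{E:Super}. By Definition \ref{D:Att} and \eqref{E:Holder},
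\[
\Norm{u_\tau(T,0)}_p\ge cK\exp\left(\gamma(T-s_1)-N^2\delta^2\right)\qquad\text{for }T\ge s_1.
\]
Take $T=t/\tau$ and $C'=R+2$.
\end{proof}

\begin{proposition}\label{P:Upper}
Suppose that $|\rho(z)|\le\lambda_2(|z|+b)$ with $\lambda_2>0$ and $b\ge1$. Let
$\gamma>\Lambda_\beta$ and $\delta>0$, and put $\tau=((1+2\delta)\lambda_2^2\,p)^{-1/\theta}$.
There are $p_1$ and $C$, depending only on $\beta,\gamma,\delta$, such that for all $p\ge p_1$
and $0<t_1<t_2$,
\[
\Norm{u(t_2,x)}_p\le C\exp\left((1+2\delta)\gamma\,\frac{t_2-t_1}\tau\right)
\left(b+\sup_{[t_1,t_2]\times\R}\Norm{J_1}_p\right).
\]
\end{proposition}

\begin{proof}
Use \eqref{E:Scaled} and move the origin of time to $t_1/\tau$. We keep the names $u$ and $J_1$
in the new variables. Let $T=(t_2-t_1)/\tau$, $U=|u|+b$ and
$\varepsilon=\tau^{\theta/2}\lambda_2$. On $[0,T]\times\R$,
\[
u(t,y)=J_1(t,y)+\int_0^t\!\!\int_\R G(t-s,y-y')\sigma(s,y')W(\ud s,\ud y'),
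\]
where $|\sigma|\le\varepsilon U$ and $J_1$ is $\calF_0$-measurable. Note that
$(1+2\delta)p\,\varepsilon^2=1$. By Lemma \ref{L:Green} (v), we can fix an integer $k\ge2$ with
\begin{equation}\label{E:k}
k\delta\ge2\qquad\text{and}\qquad
\int_0^\infty\!\!\int_\R e^{-2k\delta\gamma s}\calK(s,y;1)\,\ud y\,\ud s\le1.
\end{equation}
All constants $C$ below depend only on $\beta,\gamma,\delta$.

{\it Step 1: change of measure.} Fix $n\ge1$ and let $\zeta=U(T,0)\wedge n$. Let $Q$ have density
$D=\zeta^p/\E\zeta^p$ with respect to $P$. This density is bounded and bounded away from zero.
Put $D_0=\E[D|\calF_0]$. By the martingale representation theorem,
\[
D=D_0\exp\left(\int_0^T\!\!\int_\R h\,\ud W-\frac12\Norm h^2_{[0,T]}\right)
\]
for a predictable $h$ with $\E\Norm h^2_{[0,T]}<\infty$. Under $Q$,
$\widetilde W(\ud s,\ud y)=W(\ud s,\ud y)-h\,\ud s\,\ud y$ is a white noise. Hence
$\E_Q\log D=\E_Q\log D_0+\frac12\E_Q\Norm h^2_{[0,T]}$. Define
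\[
g:=\varepsilon|h|,\qquad H(t):=\tfrac12\Norm g^2_{[0,t]},\qquad
\omega(t):=D_0^{1/p}\exp\big((1+2\delta)(\gamma t+H(t))\big).
\]
Then $\E_Q\log\omega(T)=\frac1p\E_Q\log D+(1+2\delta)\gamma T$. Take the $Q$-expectation of the
identity $\log\Norm\zeta_p=\log\zeta-\frac1p\log D$, and apply Jensen's inequality. This gives
\begin{equation}\label{E:Entropy}
\Norm\zeta_p\le e^{(1+2\delta)\gamma T}\calM,\qquad
\calM:=\sup_{[0,T]\times\R}\Norm{U/\omega}_{L^{2k}(Q)}.
\end{equation}
By Lemma \ref{L:Init} and the bounds on $D$, $\calM$ is finite.

{\it Step 2: a pathwise estimate.} Let
\[
N(t,y):=\int_0^t\!\!\int_\R G(t-s,y-y')\sigma(s,y')\widetilde W(\ud s,\ud y'),\qquad
f:=b+|J_1|+|N|,\qquad F:=f/\omega.
\]
Then $U\le f+G\star(gU)$. Fix $(t,y)\in\,]0,T]\times\R$. Almost surely, this inequality holds at
$(t,y)$ and at almost every other point, so it can be iterated. As in \eqref{E:Term}, the
remainder after $i$ steps is at most $(i!)^{-1/2}\Norm g^i(\calL_{i-1}\star U^2)^{1/2}$. It tends
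to zero, because $\calK(\cdot,\cdot\,;1)\star U^2$ has finite mean. Consequently,
\begin{equation}\label{E:Path}
\frac{U(t,y)}{\omega(t)}\le F(t,y)+\int F\,e^{-(1+2\delta)a}\,\ud\Pi.
\end{equation}
Here $\Pi(\ud z):=g(z)Y_g(z,(t,y))\,\ud z$ on $[0,t]\times\R$, and
$a(s):=\gamma(t-s)+H(t)-H(s)$.

The function $a$ is continuous and strictly decreasing, with $a(t)=0$. So Lemma \ref{L:Y} (iii)
gives $\Pi\{a\le r\}\le Ce^r$ for all $r\ge0$. Hence the measure $e^{-(1+\delta)a}\,\ud\Pi$ has
total mass at most $C$. By H\"older's inequality for this measure, the integral in \eqref{E:Path}
is at most $C(\int F^ke^{-k\delta a}\,\ud\Pi)^{1/k}$.

Next use Lemma \ref{L:Y} (i) with $\lambda=1$, and $k\delta\ge2$. With
$\calK=\calK(t-s,y-y';1)$,
\begin{align*}
\int F^ke^{-k\delta a}\,\ud\Pi
&\le\int_0^t\!\!\int_\R\left(g\,e^{H(s)-H(t)}\right)
\left(F^ke^{-k\delta\gamma(t-s)}\calK^{1/2}\right)\ud y'\,\ud s\\
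&\le\left(\int_0^t\!\!\int_\R F^{2k}e^{-2k\delta\gamma(t-s)}\calK\,\ud y'\,\ud s\right)^{1/2}.
\end{align*}
The last step is the Cauchy--Schwarz inequality together with
$\int_0^t2H'(s)e^{2H(s)-2H(t)}\ud s\le1$. The weight in the last integral is deterministic. Taking
$L^{2k}(Q)$ norms in \eqref{E:Path} and using \eqref{E:k}, we obtain
\begin{equation}\label{E:MF}
\calM\le C\sup_{[0,T]\times\R}\Norm F_{L^{2k}(Q)}.
\end{equation}

{\it Step 3: the forcing terms.} Let $p\ge2k$. Since $J_1$ is $\calF_0$-measurable and
$\omega\ge D_0^{1/p}$,
\[
\Norm{(b+|J_1|)/\omega}_{L^{2k}(Q)}\le\left(\E_Q\left[(b+|J_1|)^p/D_0\right]\right)^{1/p}
\le b+\Norm{J_1}_p.
\]
To estimate $N$, note that $\widehat\omega(s):=e^{-\gamma s}\omega(s)$ is adapted, continuous and
nondecreasing. For fixed $(t,y)$, consider the $Q$-martingale
\[
M_r:=\int_0^r\!\!\int_\R G(t-s,y-y')\frac{\sigma(s,y')}{\widehat\omega(s)}\,
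\widetilde W(\ud s,\ud y'),\qquad0\le r\le t.
\]
Integration by parts gives $N(t,y)=\widehat\omega(t)M_t-\int_0^tM_r\,\ud\widehat\omega(r)$. So
$|N(t,y)|/\omega(t)\le2e^{-\gamma t}\sup_{r\le t}|M_r|$. By the Burkholder--Davis--Gundy and
Minkowski inequalities,
\[
\Norm{N(t,y)/\omega(t)}_{L^{2k}(Q)}
\le C\varepsilon\calM\left(\int_0^t(t-s)^{\theta-1}e^{-2\gamma(t-s)}\ud s\right)^{1/2}
\le C\varepsilon\calM.
\]
Now \eqref{E:MF} gives $\calM\le C(b+\sup\Norm{J_1}_p)+C\varepsilon\calM$. For large $p$ we have
$C\varepsilon\le1/2$, and since $\calM<\infty$ the last term can be absorbed. Insert the result
in \eqref{E:Entropy} and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
The ratio in the theorem equals $\log\Norm{u(t,x)}_p/(t\,p^{1/\theta})$.

(1) Every $\lambda_2>\overline\lambda$ is admissible in Proposition \ref{P:Upper}, for a suitable
$b$. Let $0<t_1<t_0$. By that proposition and Lemma \ref{L:Init},
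\[
\limsup_{p\to\infty}\ \sup_{t\ge t_0}\frac{\log\Norm{u(t,x)}_p}{t\,p^{1/\theta}}
\le(1+2\delta)^{1+1/\theta}\gamma\,\lambda_2^{2/\theta}+C_*\frac{t_1}{t_0}.
\]
Let $t_1\downarrow0$, $\delta\downarrow0$, $\gamma\downarrow\Lambda_\beta$ and
$\lambda_2\downarrow\overline\lambda$.

(2) In Proposition \ref{P:Lower}, $\tau\to0$ as $p\to\infty$. So, for small $t_1<t_0$,
\[
\liminf_{p\to\infty}\ \inf_{t\ge t_0}\frac{\log\Norm{u(t,x)}_p}{t\,p^{1/\theta}}
\ge\gamma\,\lambda_0^{2/\theta}\left(1-\frac{t_1}{t_0}\right).
\]
For fixed $p>1$, the same proposition gives
$\underline m_p(x)\ge\gamma\,p\,(\lambda_0^2(p-1))^{1/\theta}$. Let $t_1\downarrow0$,
$\gamma\uparrow\Lambda_\beta$ and $\lambda_0\uparrow\underline\lambda$.

(3) Parts (1) and (2) give \eqref{E:Intro}. Both Lyapunov exponents lie between the infimum and
the supremum of $t^{-1}\log\E|u(t,x)|^p$ over $t\ge t_0$, which gives the last assertion.
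\end{proof}

\end{document}
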